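# Every open manifold of dimension at least two has a complete metric with achieved linear isoperimetric profile

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grimaldi and Pansu proved that an orientable surface with sufficiently many ends carries a complete metric whose isoperimetric profile is achieved and equals $I(v)=v$. We give a short proof based on the divergence theorem and one elementary extension lemma. It applies to every connected noncompact manifold of dimension at least two, and every volume is achieved by an embedded ball.

## 1. Introduction

Manifolds, metrics and vector fields are smooth. A *domain* is a relatively compact open set with smooth boundary. We write $|D|$ for its volume and $|\partial D|$ for the volume of its boundary. The *isoperimetric profile* of a Riemannian manifold is
$$I(v)=\inf\{|\partial D| : D\text{ a domain},\ |D|=v\}.$$
It is *achieved* if the infimum is attained for every $v$.

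### Previous results

The main theorem of Grimaldi and Pansu is the following.

**Theorem** ([GP, Theorem 2]). *Let $M$ be an orientable surface that has at least four ends, or three ends of which at least one has infinite genus, or two ends both of infinite genus. Then $M$ has a complete metric of infinite area with achieved profile $I(a)=a$ for all $a>0$.*

Earlier, Zorich and Kesel'man [ZK] obtained a linear isoperimetric inequality by a conformal change of metric. The paper [GP] grew out of an attempt to smooth their singular metric.

I know of no proof of the theorem other than the original one [GP, §§3–7]. It has four stages:

1. The classification of surfaces supplies a Morse function with only saddle points and with all level sets disconnected.
2. Hyperbolic annuli are glued along the level graph of this function, with carefully chosen weights and critical values.
3. The resulting cone points are analysed and smoothed.
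4. A "pipe clearing" argument recovers the areas whose minimizers were destroyed by the smoothing.

### What is new

**Theorem A.** *Every connected noncompact manifold $M$ without boundary, of dimension $n\ge2$, has a complete metric of infinite volume with $I(v)=v$ for all $v>0$. For every $v$, the infimum is attained by the interior of a smoothly embedded closed ball.*

This contains the theorem above, with no assumption on ends, genus or orientability. It answers the smooth case of [GP, Question 1] for all these manifolds, with an achieved profile. Our minimizers are relatively compact, whereas those exhibited in [GP, §7] are noncompact sets of finite area.

The simplification comes from *giving each range of volumes its own ball*. The balls are disjoint and go off to infinity, so no family of minimizers has to pass through the topology of $M$. The proof therefore needs no Morse function, classification of surfaces, singular metric or pipe clearing. Its only numerical condition is inequality (3) below.

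Two ideas are kept from [GP]. One is the calibration inequality (1), which goes back to Yau [Y], together with its cusp model (2). The other is the method of their smoothing lemma for discs [GP, §5]. We observe that this method works on any compact connected manifold with boundary, and we prove it in full in that form.

Sections 2 and 3 contain the whole proof. The appendix is not needed for Theorem A. It uses the same lemma to recover the remaining existence statement of [GP, Theorem 3].

## 2. Calibrating pairs

A *calibrating pair* $(g,X)$ consists of a metric and a vector field with
$$|X|_g\le1,\qquad \operatorname{div}_gX=1 .$$
For a domain $D$ with outer unit normal $\nu$, the divergence theorem gives
$$|D|=\int_{\partial D}\langle X,\nu\rangle\le|\partial D|,\qquad\text{with equality if }X=\nu\text{ on }\partial D. \tag{1}$$

Let $(\Sigma,\sigma)$ be a closed Riemannian $(n-1)$-manifold of volume $1$. On $\Sigma\times(0,\infty)$ put
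$$g=\frac{dr^2}{r^2}+r^{2/(n-1)}\sigma,\qquad X=r\,\partial_r . \tag{2}$$
The volume element is $dr\,d\mathrm{vol}_\sigma$, so $\operatorname{div}X=1$. The slice $\Sigma\times\{r\}$ has volume $r$ and unit normal $X$. We call $\Sigma\times[\ell,2\ell]$, with this calibrating pair, a *neck of size $\ell$*. Its two faces are at distance $\log2$, whatever $\ell$ is.

We use one textbook fact.

> **(F)** On a connected Riemannian manifold without boundary, a smooth compactly supported function of integral zero is the divergence of a smooth compactly supported vector field.

For oriented manifolds, this says that integration is injective on $H^n_c$ [L, Chapter 17]. For nonorientable ones, solve the equation on the orientation double cover and average the solution under the deck involution.

**Filling lemma.** *Let $W$ be a compact connected manifold with boundary, of dimension $n\ge2$. Let $(g_0,X_0)$ be a calibrating pair defined near $\partial W$, with positive outward flux*
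$$\Phi=\int_{\partial W}\langle X_0,\nu\rangle>0 .$$
*Then $W$ has a calibrating pair equal to $(g_0,X_0)$ near $\partial W$.*

*Proof.* Extend $g_0$ and $X_0$ arbitrarily to $W$, keeping them unchanged near $\partial W$. We correct the volume, the divergence and the norm in turn.

*Volume.* Let $\psi\ge0$ be a smooth function whose zero set is a collar of $\partial W$ of $g_0$-volume less than $\Phi$. The volume of $e^{t\psi}g_0$ is continuous in $t$. It is less than $\Phi$ for very negative $t$, and it tends to infinity as $t\to+\infty$. So some metric $h=e^{t\psi}g_0$ has volume $\Phi$.

*Divergence.* The function $1-\operatorname{div}_hX_0$ vanishes near $\partial W$, and its integral is $\Phi-\Phi=0$. By (F), it equals $\operatorname{div}_hY$ for some $Y$ compactly supported in the interior of $W$. Then $X=X_0+Y$ satisfies $\operatorname{div}_hX=1$.

*Norm.* We have $|X|_h\le1$ on a neighbourhood of the compact set $Z=\partial W\cup\{X=0\}$. A cutoff therefore gives a smooth function $\lambda\ge\max(1,|X|_h)$ that equals $1$ near $Z$. Where $X=0$, put $g=h$. Elsewhere, keep the splitting $TW=\mathbb RX\oplus X^\perp$ orthogonal and put
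$$g=\lambda^{-2}h\ \text{ on }\mathbb RX,\qquad g=\lambda^{2/(n-1)}h\ \text{ on }X^\perp .$$
Since $g=h$ near $Z$, the metric $g$ is smooth and equals $g_0$ near $\partial W$. It has the same volume element as $h$, so $\operatorname{div}_gX=1$. Finally, $|X|_g=|X|_h/\lambda\le1$. ∎

## 3. Proof of Theorem A

**Step 1. Cut $M$ into compact pieces.** Put $K_0=\emptyset$. Exhaust $M$ by nonempty compact $n$-dimensional submanifolds with boundary $K_1,K_2,\dots$, such that $K_{j-1}\subset\operatorname{int}K_j$ and $M\setminus\operatorname{int}K_j$ has no compact component.

To obtain $K_j$, take a large regular sublevel set $K$ of a proper smooth function $M\to[0,\infty)$, and add to it the compact components of $M\setminus\operatorname{int}K$. There are finitely many of these, since each contains a component of $\partial K$.

Every component of the shell $S_j=K_j\setminus\operatorname{int}K_{j-1}$ meets $\partial K_j$. Otherwise it would be a compact component of $M\setminus\operatorname{int}K_{j-1}$.

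Choose a smooth closed ball $B_j\subset\operatorname{int}S_j$ for each $j\ge1$. Call the spheres $\partial B_j$ and the components of the $\partial K_j$ *walls*. The walls cut $M$ into compact connected *pieces* of two kinds: the balls $B_j$, and the components of $S_j\setminus\operatorname{int}B_j$. Since $n\ge2$, removing a ball disconnects nothing. So each component of $S_j\setminus\operatorname{int}B_j$ has a component of $\partial K_j$ in its boundary.

**Step 2. Thicken the walls into necks and fill the pieces.** Let $a_1,a_2,\dots$ enumerate the numbers $2^k$, $k\in\mathbb Z$. Let $m_j$ be the number of components of $\partial K_j$. Put $b_0=0$ and choose successively
$$b_j>2a_j+2m_{j-1}b_{j-1}. \tag{3}$$

The walls are two-sided, disjoint and locally finite. Using disjoint tubular neighbourhoods, thicken

- each sphere $\partial B_j$ into a neck of size $a_j$, with $r$ increasing away from $B_j$;
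- each component of $\partial K_j$ into a neck of size $b_j$, with $r$ increasing away from $K_j$.

This only removes a boundary collar from each piece. Formula (2) defines a calibrating pair on a neighbourhood of the necks, and hence near the boundary of each piece.

The outward flux of the $j$-th ball is $a_j>0$. Any other piece of $S_j$ has outflow at least $b_j$, through the necks at $\partial K_j$. Its inflow is at most $2a_j+2m_{j-1}b_{j-1}$, through the necks at $\partial B_j$ and $\partial K_{j-1}$. By (3), its outward flux is positive.

Apply the filling lemma to every piece. This gives a smooth calibrating pair $(g,X)$ on $M$ that equals (2) on every neck.

**Step 3. Conclude.** A path that leaves every compact set must cross a neck at $\partial K_j$ for every large $j$. Each crossing has length at least $\log2$, so the path has infinite length. Thus $g$ is complete.

By (1), $I(v)\ge v$ for all $v$. Given $v>0$, choose $j$ with $a_j\le v\le2a_j$. In the neck at $\partial B_j$, the slice $\{r=v\}$ has volume $v$ and bounds a ball $D$ with outer unit normal $X$. By the equality case of (1),
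$$|D|=|\partial D|=v .$$
Hence $I(v)=v$, and $D$ attains the infimum. Since $v$ is arbitrary, $M$ has infinite volume. ∎

**Remarks.**

1. The theorem remains true if noncompact sets of finite volume with smooth boundary are allowed as competitors. By completeness, there are compactly supported cutoffs $0\le\eta_i\le1$ with $\eta_i\to1$ pointwise and $\sup|\nabla\eta_i|\to0$. The divergence theorem for $\eta_iX$ gives $|D|\le|\partial D|$ in the limit.
2. If $M$ is disconnected and has no compact component, apply the construction to each component.
3. Unlike the construction in [GP], ours gives no curvature control outside the necks. No such control is part of their theorem.

## Appendix. The ultrahyperbolic examples

Theorem 3 of [GP] concerns orientable surfaces with at least two ends, or with one end of infinite genus. It provides a complete metric of infinite area with achieved profile such that $I^2$ extends smoothly across $0$. Theorem A already gives this, with $I^2=v^2$.

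For surfaces of finite type, [GP] adds that the metric can be *ultrahyperbolic*. This means that it is complete, and that at infinity the curvature $K$ tends to $-\infty$ and the injectivity radius tends to $+\infty$. We now prove this clause too.

**Theorem B** ([GP]). *A closed connected orientable surface with $p\ge2$ points removed has an ultrahyperbolic metric of infinite area, with achieved profile, such that $I^2$ extends smoothly to a neighbourhood of $[0,\infty)$.*

As in [GP], we use a cap for small areas, overlapping calibrated families for medium areas, and rearrangement for large areas. A flat cylinder in the cap replaces their perturbation and compactness arguments.

We use one published inequality, due to Topping [T, Theorem 1]. In a complete orientable surface, a smooth closed disc of area $a$ and boundary length $L$ satisfies
$$L^2\ge4\pi a-2\int_0^a(a-x)K^*(x)\,dx, \tag{4}$$
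where $K^*$ is the decreasing rearrangement of the curvature on the disc.

### The candidate profile

Fix a smooth convex nonincreasing function $\phi$ on $[0,\infty)$, affine near $0$, with $\phi(0)=1$, $\phi=0$ on $[1,\infty)$ and $\int\phi=1/(4\pi)$. Put $T=4p^2$. For small $\delta>0$, choose a function $P$, smooth on $(0,\infty)$, as follows.

- On $[0,\delta/2]$, set $P(v)^2=4\pi\int_0^v\phi(s/\delta^2)\,ds$. Thus $P=\delta$ on $[\delta^2,\delta/2]$.
- On $[\delta^2,T]$, let $P$ be a convex smoothing of $\max(\delta,v)$, equal to $v$ on $[2\delta,T]$.
- On $[T,\infty)$, let $P$ be convex and independent of $\delta$, with $P''(v)=1/v$ for large $v$.

The function $P$ is nondecreasing, and $P(v)/v$ is nonincreasing on $(0,T]$. On $(0,\delta^2]$ the latter holds because $P^2$ is concave. On $[\delta^2,T]$ it holds because $P-vP'$ is nonincreasing and vanishes at $T$. In particular, on $[0,T]$ the function $P$ is subadditive and $P(v)\ge v$.

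The metric $g_P=P^{-2}dv^2+P^2d\theta^2$ has area element $dv\,d\theta$ and curvature $K=-(P^2)''/2$.

### The surface

Call a boundary circle an *exit* or an *entrance* if the pair has the form (2) near it, with $X$ pointing outward or inward respectively. Take three pieces.

- The disc $\Delta_2$, where $\Delta_t=\{0\le v\le t\}$ and $\theta\in\mathbb R/\mathbb Z$, with the calibrating pair $(g_P,v\partial_v)$. Near the pole $v=0$ the metric is that of a round sphere, and the pair is smooth in the coordinate $\sqrt v\,e^{2\pi i\theta}$. The boundary is an exit of length $2$.
- An annulus $W_1$ with two exits of length $1$.
- A surface $W_2$ of the required genus, with two entrances of lengths $2$ and $1$, and $p-1$ exits of length $4$.

The filling lemma supplies calibrating pairs on $W_1$ and $W_2$, independent of $\delta$. Glue $\Delta_2$ and one exit of $W_1$ to the entrances of $W_2$.

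There remain $p$ exits. To an exit of length $\ell$, attach the end $\{v\ge p\ell\}$, $\theta\in\mathbb R/p^{-1}\mathbb Z$, with metric $g_P$ and field $X=P\partial_v$. For $v\le T$ this is (2) with $r=v/p$, so the gluing is smooth.

The resulting surface has the required topology and $|X|\le1$. Moreover, $\operatorname{div}X=P'(v)\ge1$ on the ends, and $\operatorname{div}X=1$ elsewhere. Hence $|\partial D|\ge|D|$ for every domain $D$.

The area is infinite. Since $P\sim v\log v$, we have $\int^\infty dv/P=\infty$, so the metric is complete. Also $K=-P'^2-PP''\to-\infty$.

Each end is part of a complete negatively curved cylinder, obtained by continuing with $P(v)=v$ for small $v$. In that cylinder, the injectivity radius at $x$ is half the length of the shortest noncontractible loop at $x$. Such a loop has length at least the minimum of $P/p$ along it. A loop of bounded length based far out in the end stays where $P$ is large. So the injectivity radius tends to infinity, and the surface is ultrahyperbolic.

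### Domains of area $A$ and perimeter $P(A)$

The following families cover all $A>0$. The areas in the second and third are given by (1).

- For $0<A\le2$, take $\Delta_A$.
- For $2\le A\le4p+1$, take $W_1$ together with an initial part of its end.
- For $4p-3\le A\le T$, take the region bounded by one slice $r=r_i\le4p$ in each end, with $\sum r_i=A$.
- For $A\ge T$, take the region $\Omega_A$ bounded by the slices $v=A$ in all ends.

It remains to prove $|\partial D|\ge P(A)$ for every domain $D$ of area $A$. We already know this for $2\delta\le A\le T$.

### Large areas

Let $A\ge T$. Then $\operatorname{div}X\le P'(A)$ on $\Omega_A$, and $\operatorname{div}X\ge P'(A)$ outside it. Since $|D|=|\Omega_A|$,
$$|\partial D|\ge\int_D\operatorname{div}X\ge\int_{\Omega_A}\operatorname{div}X=P(A).$$

### Small areas

**Claim.** *If $\delta$ is small enough, every smooth simple closed curve $\gamma$ of length $L\le2\delta$ bounds a disc $E$ whose area $a$ satisfies $a\le L$ and $P(a)\le L$.*

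*Proof.* If $\gamma$ meets $\Delta_1$, it lies in $\Delta_2$ and bounds a disc there. Otherwise it bounds a disc inside a small geodesic ball disjoint from $\Delta_{1/2}$. Indeed, the metric outside $\Delta_{1/2}$ is independent of $\delta$, so the injectivity radius outside $\Delta_1$ has a positive lower bound independent of $\delta$. In either case $a\le L\le2\delta$.

Call $\Delta_{\delta^2}$ the *tip*. There are three cases.

*(i) The curve $\gamma$ meets the tip.* The flat cylinder $\{\delta^2\le v\le\delta/2\}$ has length $\frac12-\delta>L$, so $E\subset\Delta_{\delta/2}$. There $K$ is a nonincreasing function of $v$, because $\phi$ is convex. Hence $K^*(x)\le-(P^2)''(x)/2$. Inequality (4) and Taylor's formula give $L^2\ge P(a)^2$.

*(ii) The tip lies in the interior of $E$.* Then $a>\delta^2$. The tangent line $\tau(v)=P(a)+P'(a)(v-a)$ has $\tau(0)\ge0$ and nonnegative slope. By convexity, $0\le\tau\le P$ on $[\delta^2,2]$. Since $\oint_\gamma d\theta=1$ and $\oint_\gamma v\,d\theta=a$,
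$$L\ge\oint_\gamma P(v)\,|d\theta|\ge\oint_\gamma\tau(v)\,d\theta=P(a).$$

*(iii) The disc $E$ misses the tip.* Outside the tip, $K\le k$ for some $k\ge0$ independent of $\delta$, because $K\le0$ wherever $P$ is convex. So (4) gives $L^2\ge4\pi a-ka^2$. If $a\le\delta^2$, the bound $\phi(s)\le1-s$ on $[0,1]$ gives $P(a)^2\le4\pi a-2\pi a^2/\delta^2$. If $\delta^2\le a\le2\delta$, then $P(a)^2\le4\delta^2\le4a$. For small $\delta$, both bounds are at most $4\pi a-ka^2$. ∎

Now let $A\le2\delta$. We may assume $|\partial D|\le2\delta$, since $P(A)\le2\delta$. By the claim, the components $\gamma_i$ of $\partial D$ bound discs $E_i$ of areas $a_i$.

Modulo $2$, the function $1_D+\sum1_{E_i}$ does not jump across any $\gamma_i$, and it vanishes outside a compact set. It therefore vanishes off these curves, so $D\subset\bigcup E_i$. Thus $A\le\sum a_i\le2\delta$, and
$$|\partial D|\ge\sum P(a_i)\ge P\Big(\sum a_i\Big)\ge P(A).$$

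Hence $I=P$, and the profile is achieved. Near $0$, $P^2$ is a polynomial, so it extends smoothly. This proves Theorem B. ∎
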